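\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Kl}{\mathrm{Kl}_2}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Signs of Functional Equations for Symmetric Products of the
Kloosterman Sheaf via Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Fu and Wan for the constant in the
functional equation of the $L$-function of the $k$-th symmetric product of
the Kloosterman sheaf, for every $k$ and every odd characteristic. We
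reduce Euler products modulo auxiliary primes and read off the sign from
Euler's criterion. The proof uses neither $\epsilon$-factors, nor Laumon's
product formula, nor the stationary phase principle.
\end{abstract}

\section*{Introduction}

Throughout, $p$ is an odd prime, $\ell\neq p$ is another prime, and
$\psi:\FF_p\to\Ql^\ast$ is a nontrivial additive character. If $q$ is a
power of $p$, put $\psi_q=\psi\circ\mathrm{Tr}_{\FF_q/\FF_p}$ and
$$K_q(x)=\sum_{u\in\FF_q^\ast}\psi_q\left(u+\frac xu\right)
\qquad(x\in\FF_q).$$
Deligne's Kloosterman sheaf $\Kl$ is a lisse $\Ql$-sheaf of rank $2$ on
$\Gm$ over $\FF_p$, on which the geometric Frobenius at $x\in\FF_q^\ast$
has trace $-K_q(x)$. Write $j:\Gm\to\PP^1$ for the open immersion, and for
$k\geq1$ set
$$L_k(T)=L(\Gm,\Sym^k\Kl,T),\qquad M_k(T)=L(\PP^1,j_\ast\Sym^k\Kl,T).$$

The study of these functions goes back to Robba \cite{R}. Their degrees
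and the quotient $L_k/M_k$ were found by Fu and Wan \cite{FW05,FW08}. Yun
\cite{Y} and Fres\'an, Sabbah and Yu \cite{FSY} later described their
dependence on $p$ by Galois representations and motives over $\mathbb Q$.

The function $M_k$ is a polynomial. If $c_kT^{\delta_k}$ denotes its
leading term, then
\begin{equation}\label{fe}
M_k(T)=c_kT^{\delta_k}M_k\left(\frac1{p^{k+1}T}\right).
\end{equation}
Evans \cite{E} conjectured the signs of $c_7$ and $c_{11}$, and Fu and Wan
\cite{FW10} then computed $c_k$ in general. Our purpose is to give a
simpler proof of their theorem. Let $n_k=[\frac k{2p}+\frac12]$, the number
of odd multiples of $p$ between $1$ and $k$.

\begin{theorem}[Fu--Wan]\label{main}
For even $k$,
$$c_k=p^{(k+1)([\frac{k-2}4]-[\frac k{2p}])}.$$
For odd $k$,
$$c_k=(-1)^{\frac{k-1}2+n_k}\,p^{\frac{k+1}2(\frac{k-1}2-n_k)}
\leg{-2}p^{n_k}
\prod_{\substack{0\leq i\leq[k/2]\\ p\,\nmid\,2i+1}}\leg{(-1)^i(2i+1)}p.$$
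\end{theorem}

We shall use quadratic reciprocity for the Jacobi symbol in the form
\begin{equation}\label{qr}
\leg pm=\leg{(-1)^{(m-1)/2}\,m}p\qquad(m>0\text{ odd},\ p\nmid m).
\end{equation}
It turns the case $p>k$ of the theorem into the following statement.

\begin{corollary}
For odd $k<p$, the sign of $c_k$ is
$(-1)^{\frac{k-1}2}\leg p{1\cdot3\cdots k}$.
\end{corollary}

For $k=7$ and $k=11$ this gives $-\leg p{105}$ and $-\leg p{1155}$, the
values predicted by Evans.

The proof in \cite{FW10} writes $c_k$ as a product of local
$\epsilon$-factors by Laumon's product formula \cite{L}. It finds the
action of the whole decomposition group at $\infty$ by stationary phase,
and evaluates the $\epsilon$-factors by explicit reciprocity laws. The
recent work of Lim, Tu and Yu \cite{LTY} on the quadratic twist of
$\Sym^k\Kl$ relies, for odd $k$, on the same formula and the same local
computations. We use none of these tools.

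\bigskip
Our argument has two parts. The first, in \S1, consists of known
consequences of duality and of the Euler characteristic formula. We include
their proofs to keep the paper independent of the works just cited.

\begin{proposition}\label{A}
(i) $M_k$ is a polynomial of degree
$$\delta_k=\begin{cases}
\frac{k-1}2-n_k&\text{for odd }k,\\[2pt]
2\left([\frac{k-2}4]-[\frac k{2p}]\right)&\text{for even }k.
\end{cases}$$

(ii) Equation \eqref{fe} holds, and $c_k=w_kp^{(k+1)\delta_k/2}$ with
$w_k=\pm1$. For even $k$, $w_k=1$.

(iii) For odd $k$, $L_k(T)=(1-T)M_k(T)$.
\end{proposition}

The second part, in \S2, determines the remaining signs.

\begin{proposition}\label{B}
For odd $k\geq3$, the ratio $w_k/w_{k-2}$ is $-\leg pk$ if $p\nmid k$, and
$\leg{-2}p$ if $p\mid k$.
\end{proposition}

These two propositions imply Theorem \ref{main}. The even case is contained
in Proposition \ref{A}. Let $k$ be odd. Among $3,5,\ldots,k$ there are
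$n_k$ multiples of $p$ and $\frac{k-1}2-n_k$ other numbers. Since $M_1=1$,
we have $w_1=1$, and hence
$$w_k=(-1)^{\frac{k-1}2-n_k}\leg{-2}p^{n_k}
\prod_{\substack{1\leq m\leq k\\ (m,2p)=1}}\leg pm.$$
Now apply \eqref{qr} and multiply by $p^{(k+1)\delta_k/2}$.

Proposition \ref{B} comes from the congruence
$K_q(x)^r\equiv K_q(r^2x)\pmod r$ for primes $r\neq p$. For instance, let
$k\neq p$ be an odd prime. The congruence with $r=k$ shows that
$L_k(T)/L_{k-2}(pT)\equiv 1-T\pmod k$. The left side has leading
coefficient $(w_k/w_{k-2})\,p^{(k-1)/2}$, so Euler's criterion gives
$w_k/w_{k-2}=-\leg pk$.

Several of the ideas involved are old. Raising an exponential sum to the
$r$-th power and applying Euler's criterion is how Gauss sums prove
quadratic reciprocity. Deligne \cite[\S9]{D73} used reduction modulo primes
to identify constants of functional equations, in proving the product
formula for compatible systems. The quotient $L_k(T)/L_{k-2}(pT)$ is the
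$L$-function of an Adams operation, a standard device in work on Dwork's
unit root zeta function \cite{W}. The symplectic argument for even $k$ is
well known; see \cite{Y} and \cite[\S2]{LTY}. The part we have not seen
elsewhere is the determination of the signs for odd $k$ in \S2.

\section{Calculation of $c_k$ up to sign}

Let $V$ be the geometric generic fibre of $\Kl$, let $I_0$ and $I_\infty$
be the inertia groups at $0$ and $\infty$, and let $P\subset I_\infty$ be
the wild inertia group. We take for granted the following basic properties
of $\Kl$; see \cite[Sommes trig., Th\'eor\`eme 7.8]{D77} and
\cite[Theorems 4.1.1 and 7.4.3]{K}.
\begin{itemize}
\item[(K1)] $\det\Kl\cong\Ql(-1)$.
\item[(K2)] $I_0$ acts on $V$ tamely and unipotently, with a single Jordan
block.
\item[(K3)] $V^P=0$, and the Swan conductor $\Sw_\infty(V)$ equals $1$.
\end{itemize}
We also use Grothendieck's trace formula, the
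Grothendieck--Ogg--Shafarevich formula, and Poincar\'e duality for sheaves
$j_\ast\mathcal F$ on a curve \cite[Dualit\'e, Th\'eor\`eme 1.3]{D77}.

The substitution $u\mapsto a/u$ gives
\begin{equation}\label{alt}
K_q(ax)=\sum_{u\in\FF_q^\ast}\psi_q\left(xu+\frac au\right)
\qquad(a\in\FF_q^\ast,\ x\in\FF_q).
\end{equation}
The right side sums to $0$ over $x\in\FF_q$, and $K_q(0)=-1$. Therefore
\begin{equation}\label{first}
\sum_{x\in\FF_q^\ast}K_q(x)=1\ \text{ for all }q,\qquad
\text{that is,}\qquad L_1(T)=1-T.
\end{equation}

\begin{lemma}\label{local}
Let $W=\Sym^kV$. For odd $k$, we have $\Sw_\infty(W)=\frac{k+1}2-n_k$ and
$W^{I_\infty}=0$. For even $k$, we have
$\Sw_\infty(W)=\frac k2-[\frac k{2p}]$, and $\dim W^{I_\infty}$ is
$[\frac k{2p}]+1$ or $[\frac k{2p}]$ according as $4\mid k$ or not.
\end{lemma}

\begin{proof}
By (K3) and the integrality of Swan conductors, $V$ is irreducible under
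$I_\infty$. The group $P$ acts through a finite $p$-subgroup of
$\mathrm{SL}(V)$. As $p$ is odd, $V|_P$ is a sum of two mutually inverse
characters. They are nontrivial of odd order, hence distinct. So $I_\infty$
permutes the two eigenlines transitively, and $V=\Ind_J^{I_\infty}\rho$
for a character $\rho$ of a subgroup $J\supset P$ of index $2$. Tame
induction preserves Swan conductors, so $\Sw(\rho)=1$.

Let $\tau\in I_\infty$ lift a topological generator of $I_\infty/P$. It
exchanges the two lines and has determinant $1$, so $\tau^2$ acts as $-1$.
Thus $\rho(J)=\pm\rho(P)$. By the Hasse--Arf theorem, the upper
ramification breaks of this finite abelian group are integers, and the
largest is $\Sw(\rho)=1$. Hence $\rho(P)$ is a single graded piece of the
ramification filtration, and so is killed by $p$
\cite[IV \S2, V \S7]{S}. It follows that $\rho|_P$ has order $p$ and $\rho$
has order $2p$.

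Let $e_0$ span the line on which $J$ acts by $\rho$, and put
$e_1=\tau e_0$. For $0\leq i<k/2$, the monomials $e_0^{k-i}e_1^i$ and
$e_0^ie_1^{k-i}$ span a copy of $\Ind_J^{I_\infty}\rho^m$, where $m=k-2i$.
Its Swan conductor is $1$ if $p\nmid m$ and $0$ otherwise. Its space of
invariants has dimension $1$ if $2p\mid m$ and $0$ otherwise. For even $k$
there remains the monomial $(e_0e_1)^{k/2}$, which $J$ fixes and $\tau$
multiplies by $(-1)^{k/2}$. Adding these contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Write $H^i=H^i(\PP^1_{\overline\FF_p},j_\ast\Sym^k\Kl)$, and let $F$ be the
geometric Frobenius. By (K1), $\Sym^k\Kl$ has a perfect $(-1)^k$-symmetric
pairing with values in $\Ql(-k)$. By Poincar\'e duality, the cup product
$H^i\times H^{2-i}\to\Ql(-k-1)$ is perfect. On $H^1$ it is
$(-1)^{k+1}$-symmetric.

(i) Let $e$ span $V^{I_0}$. By (K2), $e^k$ spans $W^{I_0}$. This vector is
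not fixed by $I_\infty$, since $I_\infty$ stabilizes no line of $V$. Thus
$H^0=0$, and $H^2=0$ by duality. The trace formula gives
$M_k(T)=\det(1-FT,H^1)$, and the Grothendieck--Ogg--Shafarevich formula
gives
$$\delta_k=\Sw_\infty(W)-\dim W^{I_\infty}-1.$$
Now use Lemma \ref{local}.

(ii) $F$ multiplies the pairing on $H^1$ by $p^{k+1}$. This gives
\eqref{fe}, and shows that $c_k=\det(-F,H^1)$ has square
$p^{(k+1)\delta_k}$. For even $k$, the map $-F$ is a symplectic similitude
with multiplier $p^{k+1}$, so its determinant is $p^{(k+1)\delta_k/2}$.

(iii) Let $\gamma$ be the eigenvalue on $e$ of the Frobenius at $0$. For
odd $k$ we have $W^{I_\infty}=0$, so $L_k(T)=(1-\gamma^kT)M_k(T)$. Taking
$k=1$ and using \eqref{first}, we find $\gamma=1$.
\end{proof}

\section{Calculation of $w_k/w_{k-2}$}

In this section $k$ is odd. Put $s_k=w_k/w_{k-2}$ for $k\geq3$, and
$s_1=-1$.

Let $R$ be the ring of algebraic integers in $\Ql$. For a closed point $x$
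of $\Gm$ with residue field $\FF_q$, the Frobenius eigenvalues
$\alpha_x,\beta_x$ on $\Kl$ satisfy $\alpha_x+\beta_x=-K_q(x)$ and
$\alpha_x\beta_x=q$. In particular they lie in $R$. Define
$$Z_k(T)=\prod_x
\frac1{(1-\alpha_x^kT^{\deg x})(1-\beta_x^kT^{\deg x})}\in R[[T]].$$
Then $Z_1=L_1=1-T$. For $k\geq3$, the eigenvalues on $\Sym^k$ are
$\alpha_x^k$, $\beta_x^k$, and $q$ times the eigenvalues on $\Sym^{k-2}$.
Hence
\begin{equation}\label{quot}
Z_k(T)=\frac{L_k(T)}{L_{k-2}(pT)}.
\end{equation}

By the \emph{leading term} of a nonzero rational function we mean the
leading term of its numerator divided by that of its denominator. By
Proposition \ref{A}, the numerator and the denominator in \eqref{quot} have
leading terms
$$-w_kT\bigl(p^{\frac{k+1}2}T\bigr)^{\delta_k}\qquad\text{and}\qquad
-w_{k-2}\,pT\bigl(p^{\frac{k+1}2}T\bigr)^{\delta_{k-2}},$$
and $\delta_k-\delta_{k-2}$ is $1$ if $p\nmid k$ and $0$ if $p\mid k$. So
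\begin{equation}\label{lead}
\text{the leading term of }Z_k\text{ is }
\begin{cases}
s_k\,p^{\frac{k-1}2}\,T&\text{if }p\nmid k,\\
s_k\,p^{-1}&\text{if }p\mid k.
\end{cases}
\end{equation}
This also holds for $k=1$, by our choice of $s_1$.

For each prime $r\nmid2p$, fix a ring homomorphism
$R[1/p]\to\overline\FF_r$. We call two numbers, or two power series,
congruent modulo $r$ if they have the same image. The two polynomials in
\eqref{quot} lie in $1+TR[T]$ because of their Euler products, and their
leading coefficients are units of $R[1/p]$. Thus the image of $Z_k$ in
$\overline\FF_r[[T]]$ is a rational function whose leading term is the
image of \eqref{lead}. We may therefore compare leading terms in the
congruences below. Since $r$ is odd, two signs that are congruent modulo
$r$ are equal.

\begin{lemma}\label{frob}
Let $r\nmid2p$ be prime. For every closed point $x$, the unordered pairs
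$\{\alpha_x^r,\beta_x^r\}$ and $\{\alpha_{r^2x},\beta_{r^2x}\}$ are
congruent modulo $r$.
\end{lemma}

\begin{proof}
The products agree because $q^r\equiv q$. The sums agree because
$$\alpha_x^r+\beta_x^r\equiv-K_q(x)^r\equiv
-\sum_{u\in\FF_q^\ast}\psi_q\left(ru+\frac{rx}u\right)=-K_q(r^2x).$$
So the two pairs are the roots of the same quadratic polynomial over
$\overline\FF_r$.
\end{proof}

\begin{lemma}\label{mult}
Let $m,n$ be odd positive integers with $p\nmid n$. Then
$s_{mn}=\leg pn s_m$ if $p\nmid m$, and $s_{mn}=s_m$ if $p\mid m$.
\end{lemma}

\begin{proof}
By induction we may assume that $n=r$ is prime. The map $x\mapsto r^2x$
permutes the closed points of each degree, so Lemma \ref{frob} gives
$$Z_{mr}(T)\equiv Z_m(T)\pmod r.$$
Compare leading terms. If $p\mid m$, we get $s_{mr}\equiv s_m$. If
$p\nmid m$, we get $s_{mr}\,p^{m(r-1)/2}\equiv s_m$, and
$p^{m(r-1)/2}\equiv\leg pr^m=\leg pr$ by Euler's criterion.
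\end{proof}

One more congruence connects the multiples of $p$ with the other indices.

\begin{lemma}\label{link}
If $r$ is an odd prime with $r\equiv2\pmod p$, then
$$Z_{r+2}(T)\,Z_{r-2}(p^2T)\equiv1-T\pmod r.$$
\end{lemma}

\begin{proof}
We begin with a cubic moment of a classical kind (compare \cite{LL}).
Expanding by \eqref{alt} and summing over $x$ first, we have
\begin{align*}
\sum_{x\in\FF_q}K_q(x)^2K_q(4x)
&=q\sum_{uv(u+v)\neq0}\psi_q\left(\frac1u+\frac1v-\frac4{u+v}\right)\\
&=q\sum_{t\neq0,-1}\ \sum_{u\neq0}
\psi_q\left(\frac{(1-t)^2}{t(1+t)u}\right),
\end{align*}
where $v=tu$. The inner sum is $q-1$ for $t=1$, and $-1$ for the other
$q-3$ values of $t$. So the total is $2q$. The term $x=0$ contributes $-1$.
Together with \eqref{first}, this gives
\begin{equation}\label{cubic}
\sum_{x\in\FF_q^\ast}\bigl(K_q(x)^2-2q\bigr)K_q(4x)=1.
\end{equation}

Now consider the Euler product
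$$Y(T)=\prod_x\ \prod_{a=\alpha_x,\beta_x}\
\prod_{b=\alpha_{4x},\beta_{4x}}\frac1{1-a^2b\,T^{\deg x}}\in R[[T]].$$
The coefficient of $T^n/n$ in $\log Y(T)$ is the negative of the left side
of \eqref{cubic} for $q=p^n$. Hence $Y(T)=1-T$. On the other hand $r^2=4$
in $\FF_p$, so by Lemma \ref{frob} the two values of $b$ are congruent to
$\alpha_x^r$ and $\beta_x^r$. The four numbers $a^2b$ are then congruent to
$$\alpha_x^{r+2},\qquad\beta_x^{r+2},\qquad
p^{2\deg x}\alpha_x^{r-2},\qquad p^{2\deg x}\beta_x^{r-2}.$$
Thus $Y(T)\equiv Z_{r+2}(T)Z_{r-2}(p^2T)\pmod r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
If $p\nmid k$, Lemma \ref{mult} gives $s_k=\leg pk s_1=-\leg pk$.

Suppose $p\mid k$. Then $k+2$ is prime to $2pk$, so by Dirichlet's theorem
there is a prime of the form $r=k+2+2pkh$ with $h\geq0$. It is odd and
congruent to $2$ modulo $p$. Since $r-2=k(1+2ph)$, Lemma \ref{mult} gives
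$s_{r-2}=s_k$. Since $p\nmid r+2$, the first case gives
$s_{r+2}=-\leg p{r+2}$. Comparing leading terms in Lemma \ref{link} by
means of \eqref{lead}, we obtain
$$-\leg p{r+2}p^{\frac{r+1}2}\cdot s_k\,p^{-1}\equiv-1\pmod r.$$
By Euler's criterion, $s_k=\leg p{r(r+2)}$. Finally, $r(r+2)$ is congruent
to $3$ modulo $4$ and to $8$ modulo $p$, so \eqref{qr} yields
$s_k=\leg{-8}p=\leg{-2}p$.
\end{proof}

\end{document}
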